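\documentclass[aps,pre,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\F}{\mathbb F}
\newcommand{\rr}{\mathrm r}
\newcommand{\lf}{\mathrm l}

\begin{document}

\title{Weak Commutation Relations and Cross-Correlations\\ for Families of Products of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The law of a product of independent isotropic random matrices does not depend on the order of the factors. We extend this weak commutation relation to the joint singular value statistics of any finite family of products built from the same matrices. The products may overlap, skip factors or repeat them, and each may be reordered in its own way. We give a finite combinatorial criterion under which the joint law is unchanged. It holds for real, complex and quaternion matrices of every size and for arbitrary isotropic laws. If no product contains the same factor twice, the criterion is also necessary for invariance in all dimensions, so it yields all commutation relations among such products. For a chain of scatterers it shows that a permutation preserves the joint singular value statistics of all stretches that stay connected, however they overlap. We also give a condition under which eigenvalues can be included.
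\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Products of random matrices describe signals that pass through several disordered layers, as in quantum wires or in wireless channels with many scatterers. Often several products of the same layers are observed together, for instance the transmission through different stretches of one sample. One would like to know how much these observations depend on the arrangement of the layers.

For a single product the answer is known when the factors are isotropic, that is, invariant under left and right multiplication by orthogonal, unitary or unitary symplectic matrices. Ipsen and Kieburg~\cite{IK} proved that the law of the product is independent of the order, at finite matrix size and in all three Dyson classes; see also Ref.~\cite[Prop.~2.3]{Ipsen}. This weak commutation relation had been found for infinite matrices in Ref.~\cite{BLS} and, in a related form, for disordered wires~\cite{BM}. In harmonic analysis it is the commutativity of a Gelfand pair~\cite{Helgason}. At infinite size there is also a relation between powers and products of independent factors~\cite{BNS}.

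Ipsen and Kieburg note that cross-correlations along a chain still depend on the order, but they do not determine which ones do. Joint laws have since been studied for the nested products $X_1,X_1X_2,\ldots$, whose singular values form a Markov chain~\cite{BGS,AS}. We know of no commutation relation for overlapping products, or for products that skip factors. Invariances of overlapping observables are known for other models, such as directed polymers~\cite{BGW,Dauvergne}.

In this work we treat arbitrary finite families of products. To a family we attach a set of closed walks through its factors, which we call flat loops. A reordering that preserves the flat loops preserves the joint law of all singular values. For products of distinct factors we also prove the converse. The relation of Ref.~\cite{IK} is the case of one product, and it is one ingredient of our proof.

Some of the combinatorial ideas are classical. We use Whitehead's graph of a set of words~\cite{Whitehead} and the decomposition of a permutation along its common intervals~\cite{BL,AA}. The reversal of sub-products is modelled on Whitney's twists~\cite{Whitney} and on the cactus group action~\cite{HK}. The converse is akin to asking which words induce the same measure on unitary groups~\cite{MP}.

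Section~\ref{sec1} illustrates the problem on a chain. In Sec.~\ref{sec2} we state the main result and prove that the criterion is sufficient. Necessity is shown in Sec.~\ref{sec3}. In Sec.~\ref{sec4} we include eigenvalues and return to the chain. Section~\ref{sec5} contains the conclusions, and two elementary lemmas are proved in the appendices.

\section[Motivation]{Motivation:\\ Cross-correlations along a chain}\label{sec1}

Consider a chain of $M$ wells of dimension $N$, with total transfer matrix $X_{\rm tot}=X_1\cdots X_M$. For a set $I$ of wells, let $X_I$ be the product of its factors in the order of the chain. After a permutation of the wells we denote the corresponding products by $X'_{\rm tot}$ and $X'_I$.

Some cross-correlations do change. Let $N\ge2$, and let $I$ be consecutive before the permutation but not after it. Take $X_j=\xi_j\eta_j^\dagger$ with independent, uniformly distributed unit vectors. The norm of a product is then the product of the numbers $|\eta_j^\dagger\xi_k|$ over its neighbouring factors $jk$. Hence
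\begin{equation}\label{normineq}
\|X_{\rm tot}\|\le\|X_I\|
\end{equation}
holds surely. After the permutation, some pair $jk$ is neighbouring in $X'_I$ but not in the chain. Choose $\eta=\xi$ at every junction of the permuted chain, with orthogonal vectors at the junction to the right of $j$ and the junction to the left of $k$. Then $\|X'_{\rm tot}\|=1$ and $X'_I=0$. By continuity, the primed version of~\eqref{normineq} fails with positive probability.

Other cross-correlations survive. We will see that the families
\begin{equation}
\begin{split}
&(X_1X_2,\ X_2X_3,\ X_1X_2X_3X_4,\ X_4X_5),\\
&(X_2X_1,\ X_3X_2,\ X_3X_2X_1X_4,\ X_4X_5)
\end{split}
\end{equation}
have the same joint singular value law, although their products overlap.

If the signal can bypass wells, the products no longer belong to one chain, and a new effect appears. In the family
\begin{equation}\label{square}
(X_1X_3,\ X_1X_4,\ X_2X_3,\ X_2X_4)
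\end{equation}
any two products share at most one factor. Nevertheless, replacing $X_1X_3$ by $X_3X_1$ changes the joint law for large $N$. A general criterion must therefore detect cycles that run through many products.

\section{Equivalence of different families of products}\label{sec2}

Let $\F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. Let $K$ be the group of unitary $N\times N$ matrices over $\F$, that is, ${\rm O}(N)$, ${\rm U}(N)$ or ${\rm USp}(2N)$. We write $\Sigma(X)$ for the diagonal matrix of the ordered singular values of $X$.

A tuple $(X_1,\ldots,X_M)$ of random $N\times N$ matrices is \emph{isotropic} if its law is unchanged when each $X_j$ is multiplied from the left and from the right by its own fixed elements of $K$. We assume no densities or moments. The matrices may have any rank, and their singular values may be dependent. Averaging over $K$ gives the representation
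\begin{equation}\label{svd}
X_j=U_j\Sigma_jV_j,
\end{equation}
where all $U_j,V_j$ are independent, Haar distributed and independent of the $\Sigma_j$. We condition on the $\Sigma_j$ throughout.

A \emph{family} is a finite collection of words. A word $w$ is a finite, non-empty, linearly ordered set of \emph{positions} $p$, each carrying a letter $j(p)\in\{1,\ldots,M\}$. Its product is $X_w=\prod_{p\in w}X_{j(p)}$, read from left to right. A \emph{reordering} equips every word with a second linear order. Primes always refer to this second order.

Let $F$ be the free group on $x_1,\ldots,x_M$. Let $g_p\in F$ be the ordered product of the generators $x_{j(q)}$ over the positions $q$ to the left of $p$ in its word. A \emph{step} is a pair $(p,q)$ of positions in one word. A \emph{loop} is a sequence of steps $(p_1,q_1),\ldots,(p_n,q_n)$ with $j(q_i)=j(p_{i+1})$ for all $i$ modulo $n$. Its \emph{holonomy} is
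\begin{equation}\label{hol}
h=g_{p_1}^{-1}g_{q_1}\,g_{p_2}^{-1}g_{q_2}\cdots g_{p_n}^{-1}g_{q_n}\in F,
\end{equation}
and the loop is \emph{flat} if $h=1$. The loops do not depend on the order, but their holonomies do.

\begin{theorem}\label{main}
Consider a family of words and a reordering.

(a) If both orders have the same flat loops, then
\begin{equation}\label{result}
\big(\Sigma(X_w)\big)_w\eqd\big(\Sigma(X'_w)\big)_w
\end{equation}
for $\beta=1,2,4$, every $N$ and every isotropic tuple.

(b) Suppose that no word contains a letter twice. If the flat loops differ, then for each $\beta$ and all sufficiently large $N$, Eq.~\eqref{result} fails for some independent isotropic matrices. These may be chosen to have densities.
\end{theorem}

In subsection~\ref{sec2.1} we discuss two simple cases and reduce the criterion to a finite test. Subsections~\ref{sec2.2} and~\ref{sec2.3} contain the combinatorial part of the proof of (a), which is completed in subsection~\ref{sec2.4}.

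\subsection{Two simple cases}\label{sec2.1}

The first case is one product of distinct factors~\cite{IK}. We recall the argument, since it needs no density. The matrices $\Sigma_1U\Sigma_2$ and $\Sigma_2U^\dagger\Sigma_1$ have the same singular values. Hence the isotropic matrices $X_1X_2$ and $X_2X_1$ have the same law. Exchanging neighbours repeatedly, we find that for independent Haar matrices $\omega_i$ the law of
\begin{equation}\label{weak}
\Sigma(\Sigma_1\omega_1\Sigma_2\cdots\omega_{m-1}\Sigma_m)
\end{equation}
is symmetric in $\Sigma_1,\ldots,\Sigma_m$.

For the second case we need some notation. Up to the two outer unitary matrices, the product of a word with letters $j_1\cdots j_L$ equals
\begin{equation}\label{Y}
Y=\Sigma_{j_1}\omega_{j_1j_2}\Sigma_{j_2}\cdots\omega_{j_{L-1}j_L}\Sigma_{j_L},\quad \omega_{jk}=V_jU_k.
\end{equation}
The \emph{turn graph} $\cW$ has a right vertex $j^\rr$ and a left vertex $j^\lf$ for each letter. It has one edge $j^\rr k^\lf$ if $j$ is directly followed by $k$ in some word. The multigraph $\cW^+$ has one such edge for every pair of neighbouring positions.

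For any bipartite multigraph with right and left vertices, a \emph{Haar field} consists of independent Haar matrices $Q_a$ at the vertices. The edge from the right vertex $a$ to the left vertex $b$ carries the variable $Q_aQ_b$. Thus the $\omega_{jk}$ are the edge variables of a Haar field on $\cW$. The law of the edge variables is described as follows.

\smallskip
\noindent(H) The variables on a spanning forest are independent and Haar distributed. Each remaining variable is determined by the relation $\omega_1\omega_2^{-1}\omega_3\cdots\omega_{2l}^{-1}=1$ along its fundamental cycle.
\smallskip

\noindent The first statement follows by removing leaves one at a time, and the second by cancellation.

The second simple case is that $\cW^+$ is a forest. Then all variables $\omega$ in all words are independent. By Eq.~\eqref{weak}, any two orders with this property are equivalent. For example, $X_1X_1X_2$ and $X_1X_2X_1$ have the same singular value law. So do the pairs $(X_1X_2X_3,X_1X_3X_2)$ and $(X_1X_2X_3,X_3X_2X_1)$.

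In general, the cycles of $\cW^+$ account for all flat loops. Let $T$ be the Cayley tree of $F$, with an edge $(g,j)$ directed from $g$ to $gx_j$. A step $(p,q)$ leads from the edge $(g,j(p))$ to the edge $(gg_p^{-1}g_q,j(q))$. A loop is flat exactly when it returns to its first edge. A closed walk in $\cW^+$ is a loop whose edges in $T$ all meet at one vertex, and it is flat.

Conversely, cut a flat loop into steps between neighbouring positions. Each such step passes through one vertex of $T$. Take a maximal run of steps through a visited vertex farthest from the starting edge. Since $T$ is a tree, the run enters and leaves by the same edge. It is therefore a closed walk in $\cW^+$, and we may delete it and repeat.

The criterion of Theorem~\ref{main} is thus a finite test: \emph{the fundamental cycles of $\cW^+$ must be flat in the second order, and those of $\cW'^+$ in the first.} For the family~\eqref{square}, $\cW^+$ has a cycle of length four. This cycle is not flat once $X_1X_3$ is reversed.

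\subsection{Two trees with common paths}\label{sec2.2}

From now on we assume that both orders have the same flat loops. Let $\cI$ be the bipartite multigraph whose vertices are the letters and the words, with one edge for each position. Its components involve disjoint sets of factors, so we may assume that it is connected.

The loops are the closed walks in $\cI$. The two holonomies are homomorphisms from the fundamental group of $\cI$ to $F$, and they have the same kernel. Consider the regular covering of $\cI$ that belongs to this kernel, with deck group $\Gamma$. We call its vertices over the letters \emph{bonds}. The set of bonds adjacent to a vertex over a word is a \emph{strand}.

Send one bond, lying over the letter $j$, to the edge $(1,j)$ of $T$. Extend this map along steps by the rule of subsection~\ref{sec2.1}. Two walks end at the same bond exactly when they end at the same letter and give the same product~\eqref{hol}. Hence we obtain an embedding of the bonds into the edges of $T$.

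A strand over $w$ becomes a set $\{(gg_p,j(p)):p\in w\}$, which is a directed path spelling $w$. The group $\Gamma$ acts by translations of $T$, and it is simply transitive on the bonds over each letter. In particular, only the identity of $\Gamma$ maps a finite directed path of bonds to itself.

The second order embeds the \emph{same} bonds into a second Cayley tree $T'$. Every strand is a directed path in both trees.

A \emph{segment} is a non-empty subset of a strand that is a path in both $T$ and $T'$. It carries two linear orders, one from each tree. Two paths in a tree intersect in a path, so a non-empty intersection of segments is a segment. There are finitely many segments modulo $\Gamma$. The following decomposition is standard~\cite{BL,AA}, and we prove it in Appendix~\ref{app1}.

\begin{lemma}\label{parts}
A segment $C$ with at least two bonds has exactly one of the following types, and it is canonically divided into at least two segments, called its \emph{parts}.

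Type $+$: $C$ splits into two segments that stand in the same order in $T$ and $T'$. The parts are the pieces of the finest splitting of this kind.

Type $-$: the same holds with opposite orders in $T$ and $T'$.

Type $0$: $C$ does not split into two segments. The parts are its maximal proper subsegments.

A subsegment of $C$ that is not contained in one part is a union of consecutive parts. For type $0$ it is $C$ itself.
\end{lemma}

\subsection{Cycles of the turn graph}\label{sec2.3}

A \emph{turn} is a pair of bonds that are neighbours in $T$ within some strand. The $\Gamma$-orbits of turns are exactly the edges of $\cW$.

Every turn lies in a smallest segment, and it separates two neighbouring parts of that segment. If this segment has type $\pm$, then by minimality it has exactly two parts. We call a segment of type $\pm$ with two parts a \emph{link}.

Conversely, let $A$ and $B$ be neighbouring parts of a segment $C$, and consider the turn between them. By Lemma~\ref{parts}, its smallest segment is the link $A\cup B$ if $C$ has type $\pm$. This link has the same type as $C$ and has parts $A,B$. If $C$ has type $0$, the smallest segment is $C$.

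We define a bipartite graph $\cL$, taking all segments modulo $\Gamma$.
\begin{itemize}
\item A link of type $s=\pm$ with parts $A,B$, where $A$ precedes $B$ in $T$, gives an edge from the right vertex $(A,s,\rr)$ to the left vertex $(B,s,\lf)$. These edges form a subgraph $\cL_{\rm link}$.
\item A segment of type $0$ gives one isolated edge for each pair of parts that are neighbours in $T$. The two ends of the edge are new vertices, labelled by these parts.
\end{itemize}
Send a right vertex labelled by $A$ to $j^\rr$, where $j$ is the last letter of $A$ in $T$. Send a left vertex labelled by $B$ to $k^\lf$, where $k$ is the first letter of $B$ in $T$. By the preceding paragraphs, this is a graph map $\cL\to\cW$ that is bijective on edges. The next lemma is the central step.

\begin{lemma}\label{cycles}
Every cycle of $\cW$ is the image of a cycle of $\cL$.
\end{lemma}

\emph{Proof.} Since $\cW$ is simple and bipartite, the cycle has length $l\ge4$. Lift it turn by turn to bonds $e_1,e_2,\ldots$. These all meet at one vertex $o$ of $T$. An edge at $o$ is determined by its letter and its direction. Hence $e_1,\ldots,e_l$ are distinct and $e_{l+1}=e_1$. We take indices modulo $l$.

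Let $C_i$ be the smallest segment containing $e_i$ and $e_{i+1}$. In $T$ it lies in the two branches at $o$ that begin with $e_i$ and $e_{i+1}$. Therefore $C_i$ shares bonds only with $C_{i-1}$ and $C_{i+1}$. The segments
\begin{equation}
D_i=C_{i-1}\cap C_i\ni e_i
\end{equation}
are pairwise disjoint, and each has an endpoint at $o$.

Now view these sets in $T'$. The union of all $C_k$ with $k\ne i$ is connected. It contains $D_i$ and $D_{i+1}$, but no other bond of $C_i$. A bond of $C_i$ lying between $D_i$ and $D_{i+1}$ would separate them in the tree $T'$, so there is no such bond. Thus $D_i\cup D_{i+1}$ is a path in $T'$ as well as in $T$. By minimality it equals $C_i$. So $C_i$ has type $\pm$ and is a link. Its parts meet at $o$ in $T$, so they are $D_i$ and $D_{i+1}$.

Similarly, $D_{i-1}$ and $D_{i+1}$ are joined in $T'$ by $C_{i+1},\ldots,C_{i+l-2}$, which contain no bond of $D_i$. Hence they are attached to the same end of $D_i$ in $T'$. They are also attached to the same end of $D_i$ in $T$, namely at $o$. It follows that $C_{i-1}$ and $C_i$ have the same type, and that their edges in $\cL$ share the vertex labelled by $D_i$. So the links $C_1,\ldots,C_l$ form the required cycle. $\square$

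A cycle of $\cL$ maps to a closed walk in $\cW$ with distinct edges. Together with Lemma~\ref{cycles}, this shows that the edges of a spanning forest of $\cW$ also form a spanning forest of $\cL$, with the same fundamental cycles. By (H), \emph{the edge variables of Haar fields on $\cW$ and on $\cL$ have the same joint law.}

\subsection{The general case}\label{sec2.4}

For a segment $C$, let $Y_C$ be the matrix~\eqref{Y} formed from its letters in the order of $T$. It depends only on the $\Gamma$-orbit of $C$. By subsection~\ref{sec2.3}, we may assume that the $\omega_{jk}$ are the edge variables of a Haar field $(Q_a)$ on $\cL$.

For each orbit choose a measurable singular value decomposition $Y_C=U_C\Sigma_CV_C$, and set
\begin{equation}\label{gauge}
\widehat Q_a=\begin{cases}V_AQ_a,& a\text{ a right vertex labelled by }A,\\ Q_aU_A,& a\text{ a left vertex labelled by }A.\end{cases}
\end{equation}
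A turn inside $A$ has its smallest segment inside $A$. The ends of its edge in $\cL$ are therefore labelled by segments strictly shorter than $A$. Thus $U_A$ and $V_A$ depend only on matrices $Q_b$ with shorter labels.

Reveal the $Q_a$ in order of increasing length of their labels. At each stage, Eq.~\eqref{gauge} multiplies new independent Haar matrices by unitary matrices that are already known. Hence $(\widehat Q_a)$ is again a Haar field on $\cL$.

Let $C$ have the parts $C_1,\ldots,C_m$ in the order of $T$. Inserting their singular value decompositions into $Y_C$ gives
\begin{equation}\label{recursion}
\Sigma_C=\Sigma\big(\Sigma_{C_1}\widehat\omega_1\Sigma_{C_2}\cdots\widehat\omega_{m-1}\Sigma_{C_m}\big).
\end{equation}
Here $\widehat\omega_i$ is the edge variable of $\widehat Q$ for the turn between $C_i$ and $C_{i+1}$. Starting from the given $\Sigma_j$, this recursion determines the joint law of all $\Sigma_C$.

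The same construction applies to the second order. The segments, their types and their parts are the same. The graph $\cL'_{\rm link}$ is $\cL_{\rm link}$ with right and left vertices exchanged on the links of type $-$. We couple the two Haar fields on this graph by
\begin{equation}
\widehat Q'_a=\begin{cases}\widehat Q_a&\text{on vertices of type }+,\\ \widehat Q_a^\dagger&\text{on vertices of type }-,\end{cases}
\end{equation}
and condition on these matrices. We now compare the two recursions, given the same input $\Sigma_{C_1},\ldots,\Sigma_{C_m}$.

For type $+$, the two matrices in Eq.~\eqref{recursion} coincide. For type $-$, they are adjoints of each other. In both cases the output is the same.

For type $0$, the $\widehat\omega_i$ belong to isolated edges. They are independent Haar matrices and enter the recursion only for the orbit of $C$. Hence the outputs for different orbits of the same length are conditionally independent, given all shorter segments. By Eq.~\eqref{weak}, their conditional laws do not depend on the order of the parts.

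By induction on the length, $(\Sigma_C)_C$ and $(\Sigma'_C)_C$ have the same joint law. Every strand is a segment, so this proves Theorem~\ref{main}(a). $\square$

\section{Necessity of the criterion}\label{sec3}

In this section no word contains a letter twice, and we write $g_{w,j}$ for $g_p$ when $p\in w$ carries the letter $j$. We assume that the flat loops differ. We will construct spectra that can occur in one order but not in the other.

\subsection{Reduction to sums of matrices}\label{sec3.1}

Suppose that Eq.~\eqref{result} holds in dimension $N$ for all independent isotropic matrices with densities. By weak approximation it then holds for fixed singular values as well.

Take $X_j=e^{\epsilon H_j}U_j$, where the $U_j$ are Haar distributed and each $H_j$ is uniformly distributed over the Hermitian matrices with a prescribed spectrum. All these matrices are independent. For $g\in F$, let $g(U)$ be the matrix obtained by substituting $U_j$ for $x_j$. Moving the unitary factors to the right gives $X_wX_w^\dagger=1+2\epsilon S_w+O(\epsilon^2)$, where
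\begin{equation}\label{sum}
S_w=\sum_{j\in w}g_{w,j}(U)\,H_j\,g_{w,j}(U)^{-1}.
\end{equation}
Letting $\epsilon\to0$, we see that the spectra of $(S_w)_w$ and $(S'_w)_w$ have the same joint law. The support of either law is the image of the compact set of all admissible $(U_j,H_j)_j$. This gives the following property.

\smallskip
\noindent(S) For any unitary $U'_j$ and Hermitian $H'_j$, there are unitary $U_j$ and Hermitian $H_j$ such that $H_j$ has the spectrum of $H'_j$ for all $j$, and $S_w(U,H)$ has the spectrum of $S'_w(U',H')$ for all $w$.
\smallskip

\noindent The same holds with the two orders exchanged. We will show that this is impossible for large $N$.

\subsection{A shortest loop}\label{sec3.2}

Choose a loop with the least number $n$ of steps that is flat in exactly one order. By symmetry we may assume that it is flat in the first. Its $i$th step leads from a letter $j_i$ to $j_{i+1}$ inside a word $w_i$, and $j_{n+1}=j_1$. A loop with one step is flat in both orders, so $n\ge2$. Put
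\begin{equation}
h_i=\prod_{s<i}g_{w_s,j_s}^{-1}g_{w_s,j_{s+1}},
\end{equation}
and define $h'_i$ likewise. Then $h_{n+1}=1$ and $h'_{n+1}\ne1$.

For a word $w$, define an equivalence relation on the indices $i\le n$ with $j_i\in w$ by
\begin{equation}
i\sim_wk\iff h'_i\,g_{w,j_i}'^{-1}=h'_k\,g_{w,j_k}'^{-1}.
\end{equation}
By construction, $i\sim_{w_i}i+1$ for $i<n$.

Our loop cannot be cut, possibly by inserting a step and its reverse, into two shorter loops of which one is flat in the second order. By minimality, that one would also be flat in the first order. The other would then be flat in the first order only, contradicting minimality. We draw three conclusions.

(i) If $i<k$ and $j_i=j_k$, then $h'_i\ne h'_k$. Otherwise we could cut the loop at $i$ and $k$.

(ii) If $i<k$ and $i\sim_wk$, then $k=i+1$ or $(i,k)=(1,n)$. Otherwise a step inside $w$ would cut the loop into loops with $k-i+1<n$ and $n-(k-i)+1<n$ steps, the first of them flat in the second order.

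(iii) We have $1\not\sim_{w_n}n$, because $h'_{n+1}\ne1$. For $n\ge3$ we also have $1\not\sim_{w_{n-1}}n$. Otherwise $1\sim_{w_{n-1}}n-1$, and a step inside $w_{n-1}$ would cut off a loop with $n-1$ steps that is flat in the second order. The remaining loop has two steps, once its consecutive steps inside $w_{n-1}$ are merged.

Consequently, for $w=w_{n-1}$ and $w=w_n$, every class of $\sim_w$ is a single index or a pair $\{i,i+1\}$. For every other word the same is true after the index $n$ is removed.

\subsection{Comparison of the spectra}\label{sec3.3}

Let $\vartheta=\pi/(2n)$, and choose numbers $t_i>0$ with
\begin{equation}\label{scales}
t_{i+1}<\tfrac14\,t_i\sin^2\vartheta .
\end{equation}
The following lemma is proved in Appendix~\ref{app2}.

\begin{lemma}\label{rigid}
Let $G$ and $G'$ be Hermitian matrices over $\F$ with the same spectrum and the same diagonal, a subsequence of $(t_i)$. Suppose that $G'$ is real and block diagonal with blocks of size one or two. Suppose also that the off-diagonal entry of each block with diagonal $t_i,t_k$ is $\sqrt{t_it_k}\cos\vartheta$. Then $|G_{ik}|=|G'_{ik}|$ for all $i,k$.
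\end{lemma}

Free groups are residually finite~\cite{LS}. Hence there is a finite quotient $\mathcal G$ of $F$ in which distinct elements among the $h'_i$ and $h'_ig_{w,j_i}'^{-1}$ remain distinct. Let $N\ge n|\mathcal G|$. On $\F^{\mathcal G}\otimes\F^n$, let $U'_j$ act by left multiplication with $x_j$ on the first factor. Extend it by the identity to $\F^N$.

Take real unit vectors $u_1,\ldots,u_n\in\F^n$ with all mutual scalar products equal to $\cos\vartheta$. With the standard basis $(\delta_g)$ of $\F^{\mathcal G}$, put
\begin{equation}
\xi'_i=\delta_{h_i'^{-1}}\otimes u_i,\qquad H'_j=\sum_{i:\,j_i=j}t_i\,\xi'_i\xi_i'^\dagger .
\end{equation}
By (i), the vectors in each sum are orthonormal. So the non-zero eigenvalues of $H'_j$ are the $t_i$ with $j_i=j$. Equation~\eqref{sum} becomes
\begin{equation}
S'_w=\sum_{i:\,j_i\in w}t_i\,y'_{w,i}y_{w,i}'^\dagger,\qquad y'_{w,i}=g'_{w,j_i}(U')\,\xi'_i .
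\end{equation}
For $i\ne k$, the scalar product of $y'_{w,i}$ and $y'_{w,k}$ is $\cos\vartheta$ if $i\sim_wk$, and zero otherwise. The non-zero eigenvalues of $S'_w$ are those of the Gram matrix $G'_w=(\sqrt{t_it_k}\,y_{w,i}'^\dagger y'_{w,k})_{i,k}$.

Now apply (S). Let $\xi_i$ be a unit eigenvector of $H_{j_i}$ for the eigenvalue $t_i$. Define $y_{w,i}=g_{w,j_i}(U)\xi_i$ and the Gram matrices $G_w$ in the same way. Then $G_w$ and $G'_w$ have the same diagonal and the same spectrum. For $w=w_{n-1}$ and $w=w_n$, Lemma~\ref{rigid} applies directly. It yields
\begin{align}
|y_{w_i,i}^\dagger\, y_{w_i,i+1}|&=\cos\vartheta,\label{near}\\
y_{w_n,n}^\dagger\, y_{w_n,1}&=0,\label{perp}
\end{align}
where so far $i=n-1$.

Keep $t_1,\ldots,t_{n-1}$ fixed and let $t_n\to0$ along a sequence on which all $U_j$ and $\xi_i$ converge. Equations~\eqref{near} and~\eqref{perp} persist in the limit. Moreover, in the limit the Gram matrices with the index $n$ removed have equal spectra. Lemma~\ref{rigid} applies to them for every word. Hence the limiting configuration satisfies Eq.~\eqref{near} for all $i<n$.

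Finally, put $z_i=h_i(U)\xi_i$. The definition of $h_i$ gives
\begin{equation}
z_i^\dagger z_{i+1}=y_{w_i,i}^\dagger\, y_{w_i,i+1},\qquad i<n.
\end{equation}
Because $h_{n+1}=1$, we also have $z_n^\dagger z_1=y_{w_n,n}^\dagger y_{w_n,1}=0$. Thus consecutive lines among those spanned by $z_1,\ldots,z_n$ make the angle $\vartheta$, while the first and the last are orthogonal. The triangle inequality for angles between lines gives $\pi/2\le(n-1)\vartheta$, which is false. This proves Theorem~\ref{main}(b). $\square$

\section{Eigenvalue statistics and the chain}\label{sec4}

\subsection{Including eigenvalues}\label{sec4.1}

The eigenvalues of a product also depend on the relative position of its two ends. For a word with first letter $k$ and last letter $j$, we call $j^\rr k^\lf$ its \emph{closing edge}. For $\beta=4$, eigenvalues refer to the complex $2N\times2N$ representation.

\begin{proposition}\label{eigen}
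Suppose that both orders have the same flat loops. Let $\mathcal E$ be a set of words, and add their closing edges to $\cW$ and to $\cW'$ as new edges. If none of the new edges lies on a cycle, then Eq.~\eqref{result} holds jointly with the eigenvalues of the products $X_w$, $w\in\mathcal E$.
\end{proposition}

\emph{Proof.} The matrix $X_w$ is similar to $Y_w\omega_w$, where $Y_w$ is given by Eq.~\eqref{Y} and $\omega_w=V_jU_k$ is the variable of the closing edge. An edge on no cycle belongs to every spanning forest and to no fundamental cycle. By (H), the $\omega_w$ are independent Haar matrices, independent of all the $Y$'s. Given all singular values, the spectra are therefore independent, and the spectrum of $X_w$ is distributed as that of $\Sigma(X_w)U$ with $U$ Haar distributed. The same holds in the second order, and Theorem~\ref{main}(a) completes the proof. $\square$

Some condition on the closing edges is needed. The pairs $(X_1X_2,X_2X_3X_1)$ and $(X_1X_2,X_1X_3X_2)$ have the same singular value law, since both turn graphs are forests without repeated turns. If $\|X_3\|=1$, the spectral radius of $X_2X_3X_1$ is at most $\|X_1X_2\|$. This bound fails for $X_1X_3X_2$ near $X_1=e_1e_1^\dagger$, $X_2=e_2e_1^\dagger$, $X_3=e_1e_2^\dagger$, where $e_1,e_2$ are orthonormal.

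\subsection{Permutations of the chain}\label{sec4.2}

We can now answer the question of Sec.~\ref{sec1}.

\begin{corollary}\label{chain}
Permute the factors of an isotropic chain. Let $\mathcal C$ be the family of all sets of wells that are consecutive in both orders. The following joint laws are the same in both orders:

(1) the law of all $\Sigma(X_I)$, $I\in\mathcal C$, together with the matrix $X_{\rm tot}$;

(2) the law of all $\Sigma(X_I)$, $I\in\mathcal C$, together with the eigenvalues of $X_I$, $I\in\mathcal E$, for any $\mathcal E\subset\mathcal C$ whose indicator functions are linearly independent.

For $N\ge2$, both statements fail for some isotropic chain if $\mathcal C$ is enlarged by a set that is consecutive in only one of the orders.
\end{corollary}

\emph{Proof.} Put $b_j=x_1\cdots x_{j-1}$. A step from $j$ to $k$ inside any interval contributes $b_j^{-1}b_k$ to the holonomy. So all loops are flat, and the same argument applies to the second order. Theorem~\ref{main}(a) gives the statement for the singular values.

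Rotating the first factor from the left and the last factor from the right changes none of these singular values. Given all of them, the total product is therefore isotropic with known singular values. This proves (1).

For (2), identify $j^\rr$ with $(j+1)^\lf$ and call this vertex the site $j$; the vertex $1^\lf$ is the site $0$. The closing edge of the interval $\{a,\ldots,b\}$ joins the sites $a-1$ and $b$. A cycle of such edges gives a linear relation between the indicator functions. Linear independence does not depend on the order, so Proposition~\ref{eigen} applies.

The last assertion was shown in Sec.~\ref{sec1}. $\square$

For a simple permutation, $\mathcal C$ consists of the single wells and the whole chain. Statement (1) is then the relation of Ref.~\cite{IK}, conditioned on the singular values of the factors. In general, $\mathcal C$ can contain a number of overlapping stretches that is quadratic in $M$.

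\section{Conclusions}\label{sec5}

We extended the weak commutation relation from one product of isotropic random matrices to arbitrary finite families of products. The joint singular value statistics are unchanged by every reordering that preserves the flat loops. This holds at finite matrix size, in all three Dyson classes, and for arbitrary isotropic laws. The condition can be checked on the fundamental cycles of two finite graphs.

For products of distinct factors, there are no further reorderings that preserve these statistics in all dimensions. For a chain, a stretch keeps its singular value correlations with the rest exactly when it stays connected, and this is sharp for every $N\ge2$.

Several questions remain open. When a word repeats a letter we proved only sufficiency. A converse would have to allow any matching of equal letters between the two orders, and the argument of Sec.~\ref{sec3} cannot tell such letters apart. For general families we did not determine the least dimension in which a violation of the criterion is visible. For eigenvalues we gave only a sufficient condition. Finally, our factors are square, though of any rank, and we did not extend the reduction of rectangular products in Ref.~\cite{IK} to families.

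\appendix

\section{Decomposition of a segment}\label{app1}

We prove Lemma~\ref{parts}. The subsegments of $C$ are the subsets that are intervals in both linear orders. Let $e$ and $f$ be the first and the last bond of $C$ in $T$. A splitting of type $+$ puts $e$ before $f$ in $T'$, and a splitting of type $-$ puts $f$ before $e$. So the types exclude each other.

For type $+$, cut $C$ after every proper initial piece that is common to both orders. The resulting parts admit no further splitting of this kind. Suppose that a subsegment meets a part $C_i$ and also a later part. Its intersection with $C_i$ is then a final piece of $C_i$ in both orders, so it is all of $C_i$. The same holds if the subsegment meets an earlier part. Hence a subsegment that meets two parts is a union of consecutive parts. Type $-$ follows by reversing the second order.

For type $0$, suppose that two distinct maximal proper subsegments intersect. Their union is a segment, so it equals $C$. Each of the two is then an initial or a final piece of $C$ in each order. One of them and its complement would split $C$ into two segments, a contradiction. So the maximal proper subsegments are disjoint. They cover $C$, because single bonds are segments, and every proper subsegment lies in one of them. $\square$

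\section{Rigidity of the Gram matrices}\label{app2}

We prove Lemma~\ref{rigid}. Relabel the diagonal as $t_1,t_2,\ldots$; the inequalities~\eqref{scales} remain valid. The eigenvalues of a block of $G'$ that starts at the index $i$ are at most $2t_i$. Those of a block that ends at the index $m$ are at least $\frac12t_m\sin^2\vartheta$, as follows by dividing its determinant by its trace. By Eq.~\eqref{scales}, the eigenvalues of each block exceed those of all later blocks.

Let a block end at $m$, and let $P$ project onto the first $m$ coordinates. The sum of the $m$ largest eigenvalues of $G'$, and hence of $G$, is
\begin{equation}
t_1+\cdots+t_m=\operatorname{Re}\operatorname{Tr}PG .
\end{equation}
By Ky Fan's principle~\cite{Fan}, this sum is the maximum of $\operatorname{Re}\operatorname{Tr}\widetilde PG$ over all orthogonal projections $\widetilde P$ of rank $m$. (For $\beta=4$, apply it in the complex representation.) So $P$ is a maximizer. Stationarity under unitary conjugation gives $PG=GP$, and the range of $P$ carries the $m$ largest eigenvalues.

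It follows that $G$ has the same block structure as $G'$, with the same spectrum in each block. The sum of the squared eigenvalues of a block of size two is $t_i^2+t_{i+1}^2+2|G_{i,i+1}|^2$. Hence $|G_{i,i+1}|=|G'_{i,i+1}|$. $\square$

\end{document}
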